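\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deflem}[thm]{Definition/Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\Zpp}{\Z_{(p)}}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddc}{\dd\dd^c}
\newcommand{\lat}[1]{\langle #1\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
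\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title[Volumes of Shimura varieties of orthogonal type]{A short proof of H\"ormann's volume formulas\\ for Shimura varieties of orthogonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H\"ormann's formulas for the geometric and arithmetic volumes of Shimura varieties of orthogonal type and of their special cycles. The errors in the height formula for special divisors are the Fourier coefficients of a cusp form. By Hecke invariance, a single non-zero error would force these coefficients to grow like those of an Eisenstein series. No Borcherds products with prescribed divisor and no estimates in toroidal coordinates are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a lattice with an integral quadratic form of signature $(m-2,2)$, $m\ge2$. Put $V=L_\Q$ and
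\[ \DD=\{\xi\in V_\C \mid (\xi,\xi)=0,\ (\xi,\bar\xi)<0\}/\C^\times . \]
Every compact open subgroup $K\subset\SO(V_{\A_f})$ gives a Shimura variety $X_K(V)$ of dimension $d=m-2$. We regard it as an orbifold over $\Q$ with complex points
\[ \SO(V)\backslash \DD\times\SO(V_{\A_f})/K . \]
It carries the tautological line bundle $\E$ with the metric $\|\xi\|^2=-(\xi,\bar\xi)/(4\pi e^\gamma)$, where $\gamma$ is Euler's constant. Volumes are taken with respect to the Chern form $\Omega$ of this metric. A positive definite lattice $M$ of rank $n$ and a coset $\kappa\in(L^*/L)\otimes M^*$ determine a special cycle $Z(L,M,\kappa)$ of codimension $n$, built from the Shimura varieties of the orthogonal complements of copies of $M$ in $V$.

The volumes of these cycles are Fourier coefficients of Eisenstein series, and Kudla conjectured that their heights are governed by the derivatives of the same series \cite{Ku3}. Formulas of this kind were found by Bost and K\"uhn for modular curves \cite{Kue}, by Kudla, Rapoport and Yang for Shimura curves \cite{KRY}, and by Bruinier, Burgos Gil and K\"uhn for Hilbert modular surfaces \cite{BBK}. H\"ormann \cite{H1} treated all dimensions, up to contributions from bad primes. We give a new proof of his theorem.

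\begin{main}
Let $D$ be the discriminant of $L$, let $D'$ be the product of the primes $p$ with $p^2\mid D$, and let $X=X_K(V)$ for the discriminant kernel $K$ of $L$. Then
\begin{enumerate}
\item[1.] $\vol(X)=4\tl^{-1}(L;0)$,
\item[2.] $\widehat{\vol}(X)\equiv\frac{\dd}{\dd s}\,4\tl^{-1}(L;s)\big|_{s=0}$ \quad in $\R_{2D'}$.
\end{enumerate}
Let $M$ have rank $1\le n\le m-2$ and a positive definite $\Q$-valued form. Let $D''$ be the product of the primes $p$ for which $M_p\not\subset M_p^*$ or $M_p^*/M_p$ is not cyclic. Then
\begin{enumerate}
\item[3.] $\vol(Z(L,M,\kappa))=4\tl^{-1}(L;0)\,\tm(L,M,\kappa;0)$,
\item[4.] $\hgt(Z(L,M,\kappa))\equiv\frac{\dd}{\dd s}\,4\tl^{-1}(L;s)\,\tm(L,M,\kappa;s)\big|_{s=0}$ \quad in $\R_{2DD''}$, if $m-n\ge3$.
\end{enumerate}
\end{main}

Here $\R_N=\R/\sum_{p\mid N}\Q\log p$. The Euler products $\tl$ and $\tm$ are recalled in \ref{euler}, and heights in \ref{heights}. In \cite{H1}, part 4 is stated for $m-n\ge4$, and for $(m,n)=(4,1)$ in Witt rank one. The other cases with $m-n=3$ come for free.

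To our knowledge, H\"ormann's is the only earlier proof in arbitrary dimension. Following \cite{BBK}, it computes a height from a Borcherds product whose divisor consists of cycles of known height. Such products are supplied by four existence theorems, which rest on vanishing theorems for modular forms with few non-zero coefficients, one of them using Galois representations. The induction has ten steps, and the boundary terms are estimated at length in toroidal coordinates. Howard and Madapusi Pera \cite{HM} later strengthened the integrality theorem for Borcherds products. For unitary groups, Bruinier and Howard \cite{BH} give an induction that again relies on a vanishing theorem, due to Bella\"iche; see also \cite{Guo}.

We keep from \cite{BBK,H1} the use of Borcherds products and of Kudla's formula for their integrals. Two observations replace the rest.

\emph{No special Borcherds products are needed.} Fix a good prime $p$ and work modulo the logarithms of all other primes. Let $\eps$ be the error in the formula for the height of $X$, and $\eps_t$ the error for the special divisor $Z(t)$, each divided by the volume. The relations given by \emph{all} Borcherds products say that
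\[ \sum_{t>0}\vol(Z(t))\,(\eps_t-\eps)\,q^t \]
is a cusp form. Now $\eps_{t\ell^2}=\eps_t$ for primes $\ell\ne p$, while $\vol(Z(t\ell^2))$ grows like $\ell^{m-2}$. This is too fast for a cusp form. So $\eps_t=\eps$ for every single $t$, however divisible by $p$. All lattices are then linked to the modular curve by adding and removing orthogonal summands.

\emph{The boundary terms vanish by dominated convergence.} We compare the metric of $\E$ with a Fubini--Study metric. The logarithm of their ratio has bounded derivatives for the \emph{invariant} metric. Hence it suffices to know that the logarithm of a Borcherds product is integrable, which is part of Kudla's theorem.

Several of the ideas have precedents. Reading the relations as modularity is due to Borcherds \cite{Bo2}. Modular series of error terms occur in \cite{Zh,BH}. The comparison of Eisenstein and cuspidal growth is classical, and is applied to special divisors in, for instance, \cite{SSTT}. Truncating a singular metric is standard in pluripotential theory; for Petersson metrics see \cite{BF}.

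Apart from textbook facts, we quote the following, each stated where it is used:
\begin{itemize}
\item the theory of integral models and heights in terms of which the theorem is formulated;
\item Borcherds' product formula and duality theorem, and Kudla's integral formula;
\item McGraw's rationality theorem of 2003;
\item the formulas of Bost--K\"uhn and Chowla--Selberg.
\end{itemize}
These are also inputs of \cite{H1}, except that a version of McGraw's theorem is reproved there and the Chowla--Selberg formula enters through Kronecker's limit formula. We do not use the integrality theorems for Borcherds products of \cite{H1,HM}, or the general orbit equation of \cite{H2}.

In section 2 we recall the Euler products and the classical proof of parts 1 and 3. In section 3 we introduce heights and error terms. In section 4 we show that Borcherds products are integral, and in section 5 we compute the heights of their divisors. In section 6 we prove parts 2 and 4. An appendix contains three lemmas on quadratic forms.

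\section{Representation densities, special cycles, and the geometric volume}

\begin{para}
Quadratic forms $Q$ are non-degenerate, $(x,y)=Q(x+y)-Q(x)-Q(y)$, and $\disc$ is the determinant of the Gram matrix of $(\cdot,\cdot)$. Lattices are integral, except possibly the lattice $M$ of the Main Theorem. We write $H$ for the hyperbolic plane, $\lat t$ for the form $tx^2$, $L_\ell$ for $L\otimes\Z_\ell$, and $\SO'$ for the discriminant kernel. The set of isometric embeddings of $M$ into $V$ is $\I(M,V)$.
\end{para}

\begin{para}\label{measure}
Let $M$ and $V$ be quadratic spaces of dimensions $n\le m$ over a completion of $\Q$. After choosing bases, $\I(M,V)$ is a fibre of the map sending $x\in V^n$ to the tuple $T$ of all $Q(x_i)$ and all $(x_i,x_j)$, $i<j$. Its \emph{canonical measure}
\[ |\disc V|^{n/2}\,|\disc M|^{(n+1-m)/2}\;\dd x/\dd T \]
does not depend on the bases. For $M=V$ we get a Haar measure on $\SO(V)$. If $V$ is defined over $\Q$, the product of these measures is the Tamagawa measure, by the product formula.

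For $M=M'\perp M''$, the map $\I(M,V)\to\I(M',V)$ has fibre $\I(M'',x^\perp)$ over $x$, and the three canonical measures are compatible. Indeed, use a basis adapted to $V=x(M')\perp x^\perp$. The inner products between the images of $M'$ and $M''$ are linear in the $x(M')$-components of the latter, with determinant $(\disc M')^{\dim M''}$, and the powers of the discriminants cancel. In particular, for $n<m$ and a compact open subgroup $K\subset\SO(V)$,
\begin{equation}\label{orbit}
\vol(K)=\vol(Kx)\,\vol(K\cap\SO(x^\perp)).
\end{equation}
\end{para}

\begin{para}\label{euler}
We recall the definitions of \cite{H1,H2}. For integers $s\ge0$ put
\begin{align*}
\lambda_\ell(L;s)&=\vol\big(\SO'(L_\ell\perp H^s)\big)\Big/\prod_{i=1}^s(1-\ell^{-2i}),\\
\mu_\ell(L,M,\kappa;s)&=\vol\{x\in\I(M,V_\ell\perp H^s)\mid x\in\kappa+(L_\ell\perp H^s)\otimes M^*\}\\
&=|\disc L|_\ell^{n/2}\,|\disc M|_\ell^{(n+1-m)/2-s}\,\beta_\ell(L,M,\kappa;s).
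\end{align*}
The representation density $\beta_\ell$ is a polynomial in $\ell^{-s}$ over $\Q$. The factor $\lambda_\ell$ is interpolated as $\vol(\SO'(L_\ell))$ times a rational function of $\ell^{-s}$ over $\Q$ with value $1$ at $s=0$. For $\ell\mid2D'$ the choice of this rational function has no effect on the Main Theorem. With $\omega_j(s)=2\pi^{(j+s)/2}/\Gamma(\frac{j+s}2)$, put
\[ \lambda_\infty=\prod_{j=2}^m\omega_j,\qquad \mu_\infty=\prod_{j=m-n+1}^m\omega_j, \]
\[ \tl=|\disc L|^{s/2}\prod_{\ell\le\infty}\lambda_\ell,\qquad \tm=|2\disc M|^{-s/2}\prod_{\ell\le\infty}\mu_\ell . \]
We omit $\kappa$ when it is $0$. For $\ell\nmid2D$, the orders of the finite orthogonal groups give
\begin{equation}\label{good}
\lambda_\ell(L;s)=\prod_{1\le i<m/2}(1-\ell^{-2s-2i})\cdot
\begin{cases}1&m\text{ odd},\\ 1-\chi(\ell)\ell^{-s-m/2}&m\text{ even},\end{cases}
\end{equation}
where $\chi$ is the quadratic character attached to $(-1)^{m/2}\disc L$. For $m=2$ it is non-trivial, so the Euler product converges conditionally at $s=0$ and continues analytically.
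\end{para}

\begin{lem}\label{factors}
Let $\ell$ be odd, let $L_\ell$ be unimodular of rank at least $3$, and let $x\in L_\ell$ have norm $t=Q(x)$ with $\ord_\ell t\le1$. Then $\SO(L_\ell)$ is transitive on the vectors of norm $t$, we have $\ord_\ell\disc(x^\perp)=\ord_\ell t$, and
\[ \lambda_\ell(L;s)=\mu_\ell(L,\lat t;s)\,\lambda_\ell(x^\perp;s). \]
If $t$ is a unit, then also $\mu_\ell(L,\lat t\perp M;s)=\mu_\ell(L,\lat t;s)\,\mu_\ell(x^\perp,M;s)$.
\end{lem}

\begin{proof}
All vectors of norm $t$ in the unimodular lattice $L_\ell\perp H^s$ are primitive. So $x^\perp$ has discriminant group $\Z_\ell/t\Z_\ell$, and by Witt's theorem over $\Z_\ell$ these vectors form one orbit under the orthogonal group. They form one orbit under $\SO$ too, because $x^\perp$ contains a vector of unit norm, whose reflection fixes $x$. The stabilizer of $x$ is $\SO'(x^\perp\perp H^s)$. Both identities now follow from \ref{measure}.
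\end{proof}

The two identities hold at $\ell=\infty$ by definition. Hence, if $V\cong M_\Q\perp W$,
\begin{equation}\label{almostall}
\lambda_\ell^{-1}(L;s)\,\mu_\ell(L,M,\kappa;s)=\lambda_\ell^{-1}(W;s)\qquad\text{for $\ell=\infty$ and for almost all primes $\ell$},
\end{equation}
where the right side is computed from any lattice in $W$.

\begin{para}\label{cycles}
Let $K$ be neat and $x\in\I(M,V)$. For $g\in\SO(V_{\A_f})$ put $K_g=\SO(x^\perp_{\A_f})\cap gKg^{-1}$. The push-forward of $X_{K_g}(x^\perp)$ under $[\xi,g']\mapsto[\xi,g'g]$ is a cycle on $X_K(V)$ which depends only on the orbit $Kg^{-1}x$; see \cite{Ku1}. By additivity we obtain a cycle $Z(S)$ for every $K$-stable compact open set $S\subset\I(M,V_{\A_f})$. The cycle $Z(L,M,\kappa)$ is $Z(S)$ for the set $S$ of isometries lying in $\kappa+L_{\widehat\Z}\otimes M^*$. It is $0$ if $\I(M,V)$ is empty.

These cycles are compatible with pull-back under change of level. If $K$ is not neat, volumes and heights are computed at a neat level and divided by the index.
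\end{para}

\begin{prop}\label{geometric}
We have
\[ \vol(X_K(V))=\frac4{\lambda_\infty(0)\vol(K)},\qquad \vol(Z(S))=\vol(X_K(V))\,\mu_\infty(0)\vol(S). \]
In particular, parts 1 and 3 of the Main Theorem hold.
\end{prop}

\begin{proof}
The number $\omega_j(0)$ is the area of the unit sphere in $\R^j$. So by \ref{measure} the compact group $\SO(m)$ has canonical volume $\lambda_\infty(0)$.

Let $m\ge3$. The compact dual of $\DD$ is a quadric, hence has degree $2$. On it, the top power of the Chern form of $\E^{-1}$ is therefore $2/\lambda_\infty(0)$ times the push-forward of the canonical measure of $\SO(m)$. Passing from the Cartan decomposition $\mathfrak k\oplus i\mathfrak p$ to $\mathfrak k\oplus\mathfrak p$ preserves the canonical measure and changes the sign of the Chern form. So $\Omega^d$ is $2/\lambda_\infty(0)$ times the push-forward of the canonical measure of $\SO(V_\R)$. The first formula follows because $\SO(V)$ has Tamagawa number $2$. For $m=2$ the variety consists of two copies of $\SO(V)\backslash\SO(V_{\A_f})/K$, each of mass $2/(\lambda_\infty(0)\vol K)$, with the same result.

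For a single orbit, the second formula follows from the first, applied to $V$ and to $x^\perp$, and from \eqref{orbit}. If $\I(M,V)$ is empty, some $\mu_\ell$ vanishes at $0$ by the Hasse--Minkowski theorem, and both sides of part 3 are zero.
\end{proof}

\section{Integral models, heights, and error terms}

From now on $p$ is an odd prime and $\R^{(p)}=\R/\sum_{\ell\ne p}\Q\log\ell$. The logarithms of the primes are linearly independent over $\Q$. So an identity holds in $\R_N$ if it holds in $\R^{(p)}$ for all $p\nmid N$.

\begin{para}\label{models}
Let $\Lambda$ be a unimodular $\Zpp$-lattice of signature $(m-2,2)$, let $V=\Lambda_\Q$, and let $K=K^p\SO(\Lambda_p)$. We use three properties of the canonical integral models.
\begin{enumerate}
\item[(M1)] $X_K(V)$ has smooth proper toroidal compactifications $\X$ over $\Zpp$, with flat boundary, to which $\E$ extends. They are Deligne--Mumford stacks, and projective schemes for neat $K$. Changes of $K^p$, Hecke translations prime to $p$, and isometric embeddings of unimodular lattices induce morphisms of these models, after refining the cone decompositions. These morphisms respect $\E$ and its metric, and the first two kinds are finite \'etale in the interior.
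\item[(M2)] For neat $K$, some positive power of $\E$ is generated by its sections over $\X$.
\item[(M3)] Let $\Lambda=L\otimes\Zpp$ with $L=H\perp L_0$, and let $K$ be the discriminant kernel of $L$. Let $e,e'$ be the standard basis of $H$. Parametrize a component of $\DD$ by $z\mapsto z+e'-Q(z)e$, where $z\in L_{0,\C}$ and $y=\operatorname{Im}z$ lies in a component $C$ of the negative cone. Put $q^\nu=\exp(2\pi i(\nu,z))$ and
\[ \sigma=2\pi i\,(z+e'-Q(z)e),\qquad\text{so that}\quad \|\sigma\|^2=2\pi e^{-\gamma}|(y,y)| . \]
Then $\X$ has a $\Zpp$-valued boundary point with formal chart $\operatorname{Spf}\Zpp[[q^{\nu_1},\dots,q^{\nu_d}]]$, for a basis $\nu_i$ of $L_0^*$. There $\sigma$ generates $\E$, and the expansion of a section is its Fourier series.
\end{enumerate}
The open models are due to Kisin and Vasiu; see \cite{Ki}. The compactifications were constructed in \cite{H3} under a hypothesis on the boundary, which is the standing assumption of \cite{H1}. They now exist unconditionally by Madapusi Pera \cite{MP}; see also \cite[\S8]{HM} and \cite{Wu}. Property (M2) comes from the semiampleness of the Hodge bundle \cite[V.2]{FC} through the Kuga--Satake morphism.
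\end{para}

\begin{para}\label{heights}
Let $K$ be neat. Let $Y\subset X_K(V)$ be a subvariety of dimension $r$ over $\Q$, with closure $\mathcal Y$ in $\X$. Choose a smooth metric $\|\cdot\|_0$ on $\E$ over $\X(\C)$. Let $\Omega_0$ be its Chern form and $\hgt_0$ its height in the sense of \cite{BGS}. Put $u=\log(\|\cdot\|_0^2/\|\cdot\|^2)$, so that $\Omega=\Omega_0+\ddc u$. The height of $Y$ is
\begin{equation}\label{defheight}
\hgt(Y)=\hgt_0(\mathcal Y)+\frac12\int_{Y(\C)}u\sum_{i=0}^r\Omega^i\Omega_0^{r-i}\ \in\R^{(p)} .
\end{equation}
By \cite{Mu,BKK}, the integral converges absolutely, and the height is independent of the choices and satisfies the projection formula. Moreover $\vol(Y)$ is the degree of $\E$ on $\mathcal Y_\Q$, so all our volumes are rational. Multiplying $\|\cdot\|^2$ by a constant $c$ adds $-\frac{r+1}2\log c$ to $\hgt(Y)/\vol(Y)$.

For $p\nmid2D$, the arithmetic volume in the Main Theorem is $\hgt(X)$. For $\ord_pD=1$, one chooses a primitive embedding of $L$ into a lattice of signature $(m-1,2)$ which is unimodular at $p$. The model of $X$ in \cite{H1} is the normalization of its closure in the larger Shimura variety, so its arithmetic volume is the height of its push-forward.
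\end{para}

\begin{deflem}\label{normheight}
Let $\Lambda$ be a $\Zpp$-lattice of signature $(m-2,2)$ which is primitive in a unimodular lattice $\Lambda'$ of signature $(*,2)$. Let $h(\Lambda)\in\R^{(p)}$ be the quotient $\hgt/\vol$ for the push-forward of the Shimura variety of $\Lambda_\Q$ to that of $\Lambda'$. Then $h(\Lambda)$ depends only on the isometry class of $\Lambda$.
\end{deflem}

\begin{proof}
By (M1) and the projection formula, the quotient does not depend on the levels. For the same reason it is unchanged by Hecke translations prime to $p$, and by enlarging $\Lambda'$. By Lemma \ref{amalgam}, any two choices of $\Lambda'$ have a common enlargement.
\end{proof}

\begin{para}\label{errors}
By a \emph{pair} $(\Lambda,M)$ we mean a unimodular $\Zpp$-lattice $\Lambda$ of signature $(m-2,2)$ and a positive definite $\Zpp$-lattice $M\ne0$ with $\I(M,\Lambda)\neq\emptyset$. The group $\SO(\Lambda_p)$ has finitely many orbits $o$ on $\I(M_p,\Lambda_p)$. They are open, so by Lemma \ref{approx} each contains some $x_o\in\I(M,\Lambda)$. Put
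\[ h(\Lambda,M)=\sum_o\vol(o)\,h(x_o^\perp)\Big/\sum_o\vol(o). \]
Choose $\Z$-lattices $L$ and $M_\Z$ spanning $\Lambda$ and $M$ such that $M_\Z$ embeds into $L$. Let $\alpha(\Lambda,M)\in\R^{(p)}$ be the logarithmic derivative of $\tl^{-1}(L;s)\tm(L,M_\Z;s)$ at $s=0$. Similarly, whenever $\ord_p\disc\Lambda\le1$, let $\alpha(\Lambda)$ be that of $\tl^{-1}(L;s)$.

An Euler factor at a prime $\ell\ne p$ contributes an element of $\Q\log\ell$. So \emph{finitely many Euler factors at primes other than $p$ may be ignored}, and the choices do not matter. The \emph{error terms} are
\[ \eps(\Lambda)=h(\Lambda)-\alpha(\Lambda),\qquad \eps(\Lambda,M)=h(\Lambda,M)-\alpha(\Lambda,M). \]
By part 1, part 2 of the Main Theorem at $p$ says that $\eps(L\otimes\Zpp)=0$.
\end{para}

\begin{lem}\label{formal}
Let $(\Lambda,M)$ be a pair, and write $\Lambda_\Q\cong M_\Q\perp W$.
\begin{enumerate}
\item $\eps(\Lambda,M)$ depends only on the isometry classes of $\Lambda_p$, $M_p$ and $W$.
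\item Let $x\in\Lambda$ have norm $t$. If $M=\lat t$ and $\ord_pt\le1$, then $\eps(\Lambda,M)=\eps(x^\perp)$. If $M=\lat t\perp M'$, where $t$ is a unit and $(x^\perp,M')$ is a pair, then $\eps(\Lambda,M)=\eps(x^\perp,M')$.
\item Let $L$ and $M_\Z$ be any $\Z$-lattices spanning $\Lambda$ and $M$, the latter not necessarily integral. Put $Z=Z(L,M_\Z,\kappa)$ and $F(s)=4\tl^{-1}(L;s)\tm(L,M_\Z,\kappa;s)$. Then
\[ \hgt(Z)-F'(0)=\vol(Z)\,\eps(\Lambda,M)\qquad\text{in }\R^{(p)} . \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The weights $\vol(o)$ and the lattices $x_o^\perp\otimes\Z_p$ are determined by $\Lambda_p$ and $M_p$. Together with $W$ they determine the $x_o^\perp$, by Lemma \ref{approx}. This settles $h$. For $\alpha$, use \eqref{almostall}. The only other contributions come from the Euler factor at $p$ and the $p$-parts of the two discriminants.

(2) For $\alpha$, apply Lemma \ref{factors} at $p$ and \eqref{almostall} elsewhere. For $h$, there is only one orbit in the first case. In the second case, the orbits on $\I(M_p,\Lambda_p)$ correspond to the orbits of $\SO(x^\perp_p)$ on $\I(M'_p,x_p^\perp)$. Corresponding orbits have the same complements, and proportional volumes by \ref{measure}.

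(3) We have $Z=\sum_oZ(o\times S^p)$ for a set $S^p$ independent of $o$. Each $K$-orbit in $o\times S^p$ has the form $Kg^{-1}x_o$ with $g_p=1$. So the height of $Z(o\times S^p)$ is $h(x_o^\perp)$ times its volume. By Proposition \ref{geometric} these volumes are proportional to the $\vol(o)$. Hence $\hgt(Z)=\vol(Z)h(\Lambda,M)$.

Since $F(0)=\vol(Z)$, it remains to see that $F'(0)=F(0)\alpha(\Lambda,M)$, even when $Z=0$. Choose an integer $a$ prime to $p$ such that $aM_\Z$ embeds into $L$, and let $F_1$ be the function belonging to $(L,aM_\Z,0)$. Then $F_1(0)$ is a non-zero volume, hence rational. By \ref{euler}, the quotient $R=F/F_1$ is a finite product of rational functions over $\Q$ in variables $\ell^{-s}$, $\ell\ne p$, each regular at $s=0$. So $R(0)\in\Q$, and $R'(0)=0$ in $\R^{(p)}$. Therefore $F'(0)=R(0)F_1'(0)=F(0)\alpha(\Lambda,M)$.
\end{proof}

\section{The integrality of Borcherds products}

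\begin{para}\label{setup}
In this section and the next, $\Lambda$ is unimodular and $V=\Lambda_\Q$ satisfies
\begin{equation}\tag{$*$}
m\ge5,\quad\text{or}\quad m=4\text{ and $V$ has Witt rank }1 .
\end{equation}
Then $V$ is isotropic, and the Baily--Borel boundary has codimension at least $2$. So $\Lambda$ is spanned by a $\Z$-lattice $L=H\perp L_0$. Let $K$ be its discriminant kernel and $X=X_K(V)$. The spinor norms of $K$ contain $\widehat\Z^\times$, so $X(\C)$ is connected by strong approximation. We write $Z(t,\kappa)$ and $\tm(t,\kappa;s)$ for the objects attached to $M=\lat t$.

Let $\rho_L$ be the Weil representation on $\C[L^*/L]$, with standard basis $e_\kappa$. An \emph{input form} is a weakly holomorphic modular form $f=\sum c(t,\kappa)q^te_\kappa$ of weight $2-m/2$ for $\bar\rho_L$ with integral coefficients. We quote three theorems.
\begin{enumerate}
\item[(B1)] (Borcherds \cite[Theorem 13.3]{Bo1}, \cite{Bo2}.) After replacing an input form $f$ by a positive multiple, there is a meromorphic section $\Psi$ of $\E^w$ on $X(\C)$, where $w=c(0,0)/2$, with
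\[ \Div\Psi=\tfrac12\sum_{t>0,\,\kappa}c(-t,\kappa)Z(t,\kappa). \]
For $y$ in an open subcone $\mathcal W\subset C$ and $|(y,y)|$ large, and for some $\nu_0\in L_0^*$, it is given by the absolutely convergent product
\[ \Psi=q^{\nu_0}\prod_{\nu\in L_0^*,\ (\nu,\mathcal W)>0}(1-q^\nu)^{c(-Q(\nu),\nu)}\cdot\sigma^w . \]
\item[(B2)] (Kudla \cite[Theorem II and \S3]{Ku2}; also Bruinier and K\"uhn \cite{BK}.) The function $\log\|\Psi\|$ is integrable, and
\[ \int_{X(\C)}\log\|\Psi\|^2\,\Omega^d=\vol(X)\sum_{t>0,\,\kappa}c(-t,\kappa)\,\tm'(t,\kappa;0). \]
\item[(B3)] (Borcherds \cite[Theorem 3.1]{Bo2}, McGraw \cite[Theorem 5.6]{McG}.) Let rational numbers $b(t,\kappa)=b(t,-\kappa)$ be given for $t>0$, $t\equiv Q(\kappa)\bmod\Z$. If $\sum c(-t,\kappa)b(t,\kappa)=0$ for every input form, then $\sum b(t,\kappa)q^te_\kappa$ is a cusp form of weight $m/2$ for $\rho_L$.
\end{enumerate}
Statement (B3) is Serre duality, combined with the fact that the forms with integral coefficients span all weakly holomorphic forms.

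Kudla states (B2) in terms of the Eisenstein series of weight $m/2$ whose constant term begins with $v^{s/2}e_0$, where $v=\operatorname{Im}\tau$. We make the translation explicit. By \ref{euler},
\[ \tm(t,\kappa;s)=\frac{(2\pi)^{m/2}\,t^{m/2-1}\,(\pi t)^{s/2}}{|\disc L|^{1/2}\,\Gamma(\frac{m+s}2)}\prod_\ell\beta_\ell(L,\lat t,\kappa;s). \]
The usual unfolding shows that for $t>0$ the coefficient of $q^te_\kappa$ in the Eisenstein series is
\[ -\tm(t,\kappa;s)\cdot\frac1{\Gamma(s/2)}\int_0^\infty e^{-r}r^{s/2-1}\Big(1+\frac r{4\pi tv}\Big)^{(m+s)/2-1}\dd r . \]
At $s=0$ the second factor has value $1$, and its derivative tends to $0$ as $v\to\infty$. So Kudla's constants for $t>0$ are $-\tm'(t,\kappa;0)$. His term for $t=0$ is absorbed by the factor $2\pi e^{-\gamma}$ in $\|\sigma\|^2$.
\end{para}

\begin{prop}\label{integral}
$\Psi$ is defined over $\Q$, and its divisor on $\X$ has no vertical component.
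\end{prop}

\begin{proof}
As in \cite{BBK,H1,HM}, we look at $q$-expansions. Put $\mathcal M_k=H^0(\X,\E^k)$. By Koecher's principle, $\mathcal M_k\otimes\C$ is the space of all holomorphic modular forms of weight $k$. By (M3), the elements of $\mathcal M_k$ have Fourier coefficients in $\Zpp$. The special fibre of $\X$ is smooth, and connected because $X(\C)$ is. Hence an element of $\mathcal M_k$ whose Fourier series vanishes modulo $p$ vanishes on the whole special fibre, and lies in $p\mathcal M_k$.

Choose a rational simplicial cone $C_0$ of dimension $d$ inside $\mathcal W$. Let $\mathcal R$ be the ring of power series over $\Zpp$ in the $q^\nu$ with $(\nu,C_0)\ge0$, with the monomials inverted. It contains the Fourier series of the elements of $\mathcal M_k$, and the product in (B1) is a unit of $\mathcal R$.

By \cite{BB} we can write $\Psi=A/B$ with holomorphic modular forms $A$ and $B$ of weights $k+w$ and $k$. In terms of Fourier coefficients, $A=\Psi B$ is a system of linear equations over $\Q$ for $(A,B)$. So it has a solution over $\Q$ with $B\ne0$. Scale it so that $B\in\mathcal M_k\setminus p\mathcal M_k$. Since $\Psi$ is a unit of $\mathcal R$, the Fourier series of $A$ is $p$-integral and non-zero modulo $p$. Thus $A\in\mathcal M_{k+w}\setminus p\mathcal M_{k+w}$, and neither $A$ nor $B$ vanishes along the special fibre.
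\end{proof}

\section{Borcherds products and heights}

\begin{para}
We pass to a neat subgroup of $K$ with the same $p$-component, and keep the notation $X$, $\X$, $\Psi$. By (M2) there are sections $f_0,\dots,f_N$ generating $\E^k$ for some $k>0$. They define a morphism $\phi\colon\X\to\mathbb P^N$, which over $\C$ factors through the Baily--Borel compactification. In \eqref{defheight} we use the Fubini--Study metric, given by $\sum\|f_i\|_0^2=1$. Then $\Omega_0\ge0$ and
\[ u=-\tfrac1k\log\textstyle\sum_i\|f_i\|^2 . \]
\end{para}

\begin{lem}\label{bounded}
The function $u\colon X(\C)\to\R$ is proper. The forms $\dd u$ and $\ddc u$ are bounded with respect to the K\"ahler metric $\Omega$.
\end{lem}

\begin{proof}
By reduction theory, $X(\C)$ is covered by the images of finitely many Siegel sets in $\DD$. Let $\mathfrak S$ be one of them, and $\Gamma$ the arithmetic group of the corresponding component. The minimal rational parabolic subgroup of $\mathfrak S$ fixes an isotropic line $\Q e$. Let $U$ be its unipotent radical. Attach $z$, $C$ and $\sigma$ to $e$ by the formulas in (M3), and write $f_i=F_i\sigma^k$. The $F_i$ are invariant under $\Gamma\cap U$, and
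\[ -u=\tfrac1k\log\textstyle\sum_i|F_i|^2+\log\|\sigma\|^2 . \]

On $\mathfrak S$ the sum $\sum|F_i|^2$ is bounded above and bounded away from zero. This is the continuity of modular forms on the Baily--Borel compactification \cite{BB}. Concretely, on a Siegel set $y$ stays in a translate $y_0+\overline C$ with $y_0\in C$, so the Fourier series of the $F_i$ converge absolutely and uniformly. Along a sequence leaving all compact subsets of $\mathfrak S$ we have $|(y,y)|\to\infty$. Along a subsequence the series converge termwise to the values of the $f_i$ at a boundary point, and these are not all zero. Since $\|\sigma\|\to\infty$ along such a sequence, $u$ is proper.

By the Iwasawa decomposition, the points within distance $1$ of $\mathfrak S$ lie in the $(\Gamma\cap U)$-translates of a larger Siegel set. So the $F_i$ are bounded there too. All unit balls in $\DD$ are biholomorphically isometric. Cauchy's estimates therefore bound the first and second derivatives of $\log\sum|F_i|^2$ uniformly on $\mathfrak S$.

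Finally, $\ddc\log\|\sigma\|^2=-\Omega$. The form $\dd\log\|\sigma\|^2$ has constant length, because it is invariant under the affine automorphisms of the tube domain, which act transitively.
\end{proof}

\begin{thm}\label{jensen}
Let $Z$ be the divisor of $\Psi$ on $X$. Then $\vol(Z)=w\vol(X)$, and
\[ \hgt(Z)=w\hgt(X)+\frac12\int_{X(\C)}\log\|\Psi\|^2\,\Omega^d\qquad\text{in }\R^{(p)} . \]
\end{thm}

\begin{proof}
By Proposition \ref{integral}, the divisor of $\Psi$ on $\X$ is the closure $\mathcal Z$ of $Z$ plus a combination of horizontal boundary components. By $(*)$, the morphism $\phi$ lowers the dimension of each boundary component. So these components have degree zero and $\hgt_0$ zero, by the projection formula. This gives the first claim. Put $G=\log\|\Psi\|^2$, so that $\log\|\Psi\|_0^2=G+wu$. The formula for the height of a divisor with respect to a smooth metric \cite[Proposition 3.2.1]{BGS} gives
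\begin{equation}\label{smooth}
\hgt_0(\mathcal Z)=w\hgt_0(\X)+\frac12\int_{X(\C)}(G+wu)\,\Omega_0^d .
\end{equation}

Let $T=\sum_{i=0}^{d-1}\Omega^i\Omega_0^{d-1-i}$. This form is closed and semipositive, it is bounded by Lemma \ref{bounded}, and $\ddc u\wedge T=\Omega^d-\Omega_0^d$. Choose $\psi\in C_c^\infty(\R)$ with $\psi(r)=r$ near $0$ and $|\psi(r)|\le|r|$. Put $u_j=j\psi(u/j)$ for $j\ge1$. Since $u$ is proper, $u_j$ has compact support. The Poincar\'e--Lelong formula on $X(\C)$ gives
\[ \int_{X(\C)}G\,\ddc u_j\wedge T=\int_{Z(\C)}u_jT-w\int_{X(\C)}u_j\,\Omega\wedge T . \]
On any compact set, $u_j=u$ for large $j$. By Lemma \ref{bounded}, the forms
\[ \ddc u_j=\psi'(u/j)\,\ddc u+j^{-1}\psi''(u/j)\,\dd u\wedge\dd^cu \]
are bounded uniformly in $j$. So the left integrand is dominated by a multiple of $|G|\,\Omega^d$, which is integrable by (B2). On the right we have $|u_j|\le|u|$, and the integrals in \eqref{defheight} converge absolutely. Dominated convergence yields
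\begin{equation}\label{stokes}
\int_{X(\C)}G\,(\Omega^d-\Omega_0^d)=\int_{Z(\C)}uT-w\int_{X(\C)}u\,\Omega\wedge T .
\end{equation}
By \eqref{defheight},
\[ \hgt(Z)=\hgt_0(\mathcal Z)+\frac12\int_{Z(\C)}uT,\qquad
\hgt(X)=\hgt_0(\X)+\frac12\int_{X(\C)}u\,(\Omega\wedge T+\Omega_0^d). \]
Inserting \eqref{smooth} and \eqref{stokes} proves the theorem.
\end{proof}

\section{The arithmetic volume of Shimura varieties of orthogonal type}

\begin{thm}\label{key}
Let $\Lambda$ be unimodular and satisfy $(*)$. Then $\eps(\Lambda,\lat t)=\eps(\Lambda)$ for every positive $t\in\Zpp$.
\end{thm}

\begin{proof}
By Lemma \ref{approx}, $(\Lambda,\lat t)$ is a pair. Put $\delta(t)=\eps(\Lambda,\lat t)-\eps(\Lambda)$, and use the notation of \ref{setup}. By Proposition \ref{geometric}, the derivative of $4\tl^{-1}(L;s)\tm(t,\kappa;s)$ at $0$ is $\vol(Z(t,\kappa))\alpha(\Lambda)+\vol(X)\tm'(t,\kappa;0)$. So Lemma \ref{formal}(3) reads
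\[ \vol(Z(t,\kappa))\,\delta(t)=\hgt(Z(t,\kappa))-\vol(Z(t,\kappa))\,h(\Lambda)-\vol(X)\,\tm'(t,\kappa;0). \]
In Theorem \ref{jensen} we have $w\hgt(X)=\vol(Z)h(\Lambda)$. Inserting (B1) and (B2) there, we obtain
\begin{equation}\label{relation}
\sum_{t>0,\,\kappa}c(-t,\kappa)\,\vol(Z(t,\kappa))\,\delta(t)=0\qquad\text{for every input form.}
\end{equation}

Suppose that $\delta(t_0)\ne0$. By Lemma \ref{formal}(1), $\delta(t_0a^2)=\delta(t_0)$ for all integers $a$ prime to $p$. So we may assume $t_0\in\Z$. Then $H$ represents $t_0$, and $\vol(Z(t_0,0))>0$. Choose a $\Q$-linear map $\varphi\colon\R^{(p)}\to\Q$ with $\varphi(\delta(t_0))=1$. By \eqref{relation} and (B3), the numbers
\[ b(t,\kappa)=\vol(Z(t,\kappa))\,\varphi(\delta(t)) \]
are the coefficients of a cusp form of weight $m/2$. Its components are $O(v^{-m/4})$. Parseval's identity on the line $v=1/N$ therefore gives Hecke's bound
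\begin{equation}\label{hecke}
\sum_{t\le N}b(t,0)^2=O(N^{m/2}).
\end{equation}

On the other hand, let $\ell$ be a large prime. Replacing $t_0$ by $t_0\ell^2$ changes only the local factor $\mu_\ell$. So by Proposition \ref{geometric},
\[ \frac{b(t_0\ell^2,0)}{b(t_0,0)}=\frac{\vol(Z(t_0\ell^2,0))}{\vol(Z(t_0,0))}
=\ell^{m-2}\,\frac{\beta_\ell(L,\lat{t_0\ell^2};0)}{\beta_\ell(L,\lat{t_0};0)}\ge\frac{\ell^{m-2}}2 . \]
The inequality holds by Hensel's lemma, because each of the quadrics $Q=0$ and $Q=t_0$ has $\ell^{m-1}(1+O(\ell^{-1}))$ smooth points over $\mathbb F_\ell$, and the second is smooth. Now sum over the primes $\ell\le R$. By Chebyshev's estimate, the left side of \eqref{hecke} for $N=t_0R^2$ is at least a positive constant times $R^{2m-3}/\log R$. The right side is $O(R^m)$. Since $m\ge4$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts 1 and 3 are Proposition \ref{geometric}. We prove parts 2 and 4 in $\R^{(p)}$, for $p\nmid2D'$ and $p\nmid2DD''$ respectively.

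\medskip\noindent
\textsc{Step 1.} \emph{All unimodular $\Lambda$ of rank at least $3$ have the same error $\eps(\Lambda)$.}

Let $a\in\Zpp$ be a positive unit. By Lemma \ref{formal}(2) and Theorem \ref{key},
\[ \eps(\Lambda)=\eps(\Lambda\perp\lat a)\qquad\text{whenever $\Lambda\perp\lat a$ satisfies $(*)$.} \]
In rank $3$ the condition holds for some $a$, by Lemma \ref{wittone}. So we may assume that $\Lambda$ has rank at least $4$, and then it holds for all $a$. Diagonalize $\Lambda=P\perp\lat{-a}\perp\lat{-b}$ with $P$ positive definite. Then $\Lambda\perp\lat a\perp\lat b\cong H^2\perp P$. Hence $\eps(\Lambda)=\eps(H^2\perp P)=\eps(H^2)$.

\medskip\noindent
\textsc{Step 2.} \emph{This error is zero.}

Let $\Lambda_3$ be the lattice of $2\times2$ matrices of trace zero over $\Zpp$, with $Q=\det$. Its Shimura variety is the modular curve, and $\E$ is the bundle of modular forms of weight $2$. By (M3) the metric is $\|f\|^2=4\pi e^{-\gamma}v^2|f|^2$.

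For the metric $(4\pi v)^k|f|^2$ in weight $k$ and level one, the degree is $-k\zeta(-1)$, and Bost and K\"uhn \cite[Theorem 6.1]{Kue} computed the arithmetic self-intersection number $k^2(\zeta'(-1)+\frac12\zeta(-1))$. Rescaling the metric gives
\[ h(\Lambda_3)=-2\frac{\zeta'(-1)}{\zeta(-1)}-1+\gamma+\log4\pi . \]
By \eqref{good} and the duplication formula, $\alpha(\Lambda_3)$ is the logarithmic derivative of $(2\pi)^{-s}\Gamma(s+2)\zeta(2s+2)$ at $0$. By the functional equation this is
\[ -2\frac{\zeta'(-1)}{\zeta(-1)}-1+\gamma+\log2\pi . \]
So $\eps(\Lambda_3)=\log2=0$ in $\R^{(p)}$.

\medskip\noindent
\textsc{Step 3.} \emph{Part 4, and part 2 for $m\ge3$.}

We claim that
\begin{equation}\label{divisors}
\eps(\Lambda,\lat t)=0\qquad\text{for unimodular $\Lambda$ of rank at least $4$ and positive $t\in\Zpp$.}
\end{equation}
If $\Lambda$ satisfies $(*)$, this follows from Theorem \ref{key} and Steps 1 and 2. Otherwise $\Lambda$ has rank $4$. Write $\Lambda_\Q=W\perp\lat t$ and choose $t'$ as in Lemma \ref{wittone}. The space $W\perp\lat{t'}$ satisfies $(*)$, and it contains a $\Zpp$-lattice $\Lambda'$ with $\Lambda'_p\cong\Lambda_p$. By Lemma \ref{formal}(1), $\eps(\Lambda,\lat t)=\eps(\Lambda',\lat{t'})=0$.

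For part 4, the lattice $\Lambda=L\otimes\Zpp$ is unimodular, and $M\otimes\Zpp=\lat{t_1}\perp\dots\perp\lat{t_n}$ with units $t_1,\dots,t_{n-1}$ and $t_n\in\Zpp$. Since $m-n+1\ge4$, Lemma \ref{approx} lets us embed these summands one after the other. Lemma \ref{formal}(2) removes the first $n-1$ of them, and \eqref{divisors} gives $\eps(\Lambda,M\otimes\Zpp)=0$. Part 4 follows by Lemma \ref{formal}(3).

For part 2 with $m\ge3$, the case $p\nmid D$ is Steps 1 and 2. If $\ord_pD=1$, then $L\otimes\Zpp=x^\perp$ for a primitive vector $x$ in the chosen unimodular lattice $\Lambda'$ of rank $m+1$. Its norm $t$ has $\ord_pt=\ord_pD=1$. By Lemma \ref{formal}(2) and \eqref{divisors}, $\eps(x^\perp)=\eps(\Lambda',\lat t)=0$.

\medskip\noindent
\textsc{Step 4.} \emph{Part 2 for $m=2$.}

Put $\Lambda=L\otimes\Zpp$. Multiplying $Q$ by a positive unit of $\Zpp$ only multiplies the metric by that unit, and changes neither $h(\Lambda)$ nor $\alpha(\Lambda)$. Since $\ord_pD\le1$, we may therefore assume that $\Lambda$ is $\mathcal O\otimes\Zpp$ with the negative of the norm form, where $\mathcal O$ is the maximal order of an imaginary quadratic field. Let $-\Delta$ be its discriminant and $\chi$ its character.

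Identify $\Lambda_3$ with the trace zero endomorphisms of $\mathcal O\otimes\Zpp$. Then $\Lambda$ is the sublattice of antilinear maps, which is the orthogonal complement of $\sqrt{-\Delta}$. Its Shimura variety maps to elliptic curves with complex multiplication by $\mathcal O$. By the Chowla--Selberg formula (see \cite[\S10]{KRY}), their Faltings height for the metric $4\pi v|f|^2$ in weight one is $-\frac12L'(0,\chi)/L(0,\chi)-\frac14\log\Delta$. Put
\[ \mathcal L(s)=(\Delta/\pi)^{s/2}\,\Gamma(\tfrac{s+1}2)\,L(s,\chi)=\mathcal L(1-s). \]
Passing to weight $2$ and rescaling the metric gives
\[ h(\Lambda)=-\frac{L'(0,\chi)}{L(0,\chi)}-\frac12\log\Delta+\frac12(\gamma+\log4\pi)=-\frac{\mathcal L'(0)}{\mathcal L(0)}=\frac{\mathcal L'(1)}{\mathcal L(1)} . \]

It remains to check that $\tl^{-1}(L;s)$ is $\mathcal L(s+1)$, up to a constant and to finitely many factors at primes other than $p$. This is clear at $\infty$, and it follows from \eqref{good} at the primes not dividing $2D$. If $p\mid D$, counting the non-zero isotropic vectors modulo $p$ gives $\mu_p(\Lambda_3,\lat\Delta;s)=p^{s+1/2}(1-p^{-2s-2})$. Then $\lambda_p(L;s)=p^{-s-1/2}$ by Lemma \ref{factors}. So the $p$-part of $\tl^{-1}$ is $p^{(s+1)/2}$, as required. Hence $\eps(\Lambda)=0$.
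\end{proof}

\appendix
\section{Three lemmas on quadratic forms}

\begin{lem}\label{approx}
Let $\Lambda$ and $M$ be $\Zpp$-lattices.
\begin{enumerate}
\item The isometry class of $\Lambda$ is determined by those of $\Lambda_\Q$ and $\Lambda_p$.
\item If $M_\Q$ embeds into $\Lambda_\Q$, then $\I(M,\Lambda)$ is dense in $\I(M_p,\Lambda_p)$.
\item If $\Lambda$ is unimodular, indefinite and of rank at least $4$, it represents every non-zero $t\in\Zpp$.
\end{enumerate}
\end{lem}

\begin{proof}
The orthogonal group of $\Lambda_\Q$ is dense in that of $\Lambda\otimes\Q_p$, because the latter is generated by reflections. This gives (1), and with Witt's theorem it gives (2). In (3), $\Lambda_\Q$ represents $t$ by the Hasse--Minkowski theorem, and $\Lambda_p$ represents $t$ because it contains $H$. Now apply (2).
\end{proof}

The next lemma makes the auxiliary lattice irrelevant. For maximal lattices, a corresponding independence of the integral model is shown in \cite{AGHM}.

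\begin{lem}\label{amalgam}
Let $\Lambda$ be primitive in two unimodular $\Zpp$-lattices $\Lambda_1$ and $\Lambda_2$, all three of signature $(*,2)$. Then $\Lambda_1$ and $\Lambda_2$ have isometric embeddings into one unimodular lattice of signature $(*,2)$ which agree on $\Lambda$.
\end{lem}

\begin{proof}
Write $\Lambda_i=\Lambda\oplus C_i$ as modules. Any bilinear pairing between $C_1$ and $C_2$ extends the two forms to $N=\Lambda\oplus C_1\oplus C_2$. Over $\R$ there is a pairing for which the two orthogonal complements of $\Lambda$ are perpendicular. For it, $N_\R$ is non-degenerate of signature $(*,2)$. This condition is open and $\Zpp$ is dense in $\R$, so it also holds for some $\Zpp$-valued pairing.

Since $\Lambda_1$ is unimodular, $N=\Lambda_1\perp\lat{a_1}\perp\dots\perp\lat{a_r}$ with positive $a_i\in\Zpp$. Each $a_i$ is a sum of four squares in $\Zpp$. So $N$ embeds into $\Lambda_1\perp\lat1^{4r}$.
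\end{proof}

\begin{lem}\label{wittone}
Let $W$ be a rational quadratic space of signature $(1,2)$. Let $t\in\Q_{>0}$ be such that $W\perp\lat t$ is isotropic over $\Q_p$. Then there is $t'\in\Q_{>0}$ with $t'/t\in(\Z_p^\times)^2$ such that $W\perp\lat{t'}$ has Witt rank $1$.
\end{lem}

\begin{proof}
By weak approximation, choose $t'>0$ with $t'/t\in(\Z_p^\times)^2$ such that $\disc(W\perp\lat{t'})$ is a non-square at $2$ and at the finitely many primes $\ell\ne p$ where $W$ is anisotropic. A quaternary space over $\Q_\ell$ with non-square discriminant is isotropic. So $W\perp\lat{t'}$ is isotropic at all places, hence over $\Q$. It is not split, since its discriminant is not a square.
\end{proof}

\end{document}
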